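\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\hair}{\operatorname{hair}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Fortuitous BMN Cohomology with Minimal Hair at Every $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N=2,3,4$, computer searches place the lightest fortuitous operator in the BMN sector of $SU(N)$ $\mathcal N=4$ super Yang--Mills theory at charge $j=6N+12$. It consists of the $SU(2)$ threshold operator $O_{24}$ dressed by scalars. At general rank, the known dressings of this core have $j\ge52N-80$. We construct a fortuitous multiplet at $j=6N+12$ for every $N\geq3$, as the first member of a tower at all larger even charges. The operators descend from a polynomial in determinant gravitons that vanishes wherever one scalar has a two-dimensional eigenspace. We also prove that the dressing is optimal: the scalar hair of any closed operator with this core vanishes to third order whenever a spectator colour meets the core. The bound follows from a complete determination of the non-Coulomb cohomology in an infinite family of charge sectors, at every rank.
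\end{abstract}

\section{Introduction}

The $\frac1{16}$-BPS operators of weakly coupled $\mathcal N=4$ super Yang--Mills theory are described by the cohomology of a supercharge $Q$~\cite{Grant,ChangYin}. When the rank is large compared with the charge, this cohomology is generated by single-trace gravitons. At finite $N$, trace relations allow further classes. These are called \emph{fortuitous} and are the candidates for black-hole microstates~\cite{ChangLin24}. The first example was the $SU(2)$ operator $O_{24}$, at charge $j=24$~\cite{ChangLin22,ChoiShape}. It lies in the BMN sector, which contains no derivatives or gauginos.

Two lines of work have carried this operator to higher rank. The first is computational. The brane-fused $SU(3)$ operators of~\cite{BraneFused} contain $O_{24}$ as a core, dressed by three or more scalars. Kim, Lee, Lee and Song~\cite{KLLS} extended this to $SU(4)$. They found that for $N=2,3,4$ the BMN threshold is $j=6N+12$, in the representation $[3N-6,0]$ of $SU(3)_R$. The second is analytic. De Mello Koch, Kim and Liu~\cite{EveryN} used spectral projectors to build fortuitous operators for every $N\geq3$, at $j=24+4K(N-2)$ with $K\geq13$. Clearing their denominators costs at least 26 scalars per additional colour, whereas the low-rank examples need three. They left open how far this number can be lowered.

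We show that the answer is three at every rank. There is a fortuitous $[3N-6,0]$ multiplet at $j=6N+12$ for all $N\geq3$, and no lighter operator has the same core. In particular, the absence of lighter dressings at $N=3$, previously known by computation, receives an analytic proof. We do not claim that $6N+12$ is the threshold among operators with other cores.

The argument has two parts. The construction starts from a closed polynomial that vanishes on the locus where $\phi^1$ has a two-dimensional eigenspace. Three linear descent equations turn it into a new closed operator, and no denominators arise. We then compute the relevant cohomology on the complement of that locus, which identifies the core and shows that nothing has been missed. Several ideas are taken from earlier work. The block restriction that detects the core is due to~\cite{BraneFused,EveryN}, and the charge-conjugation selection rule to~\cite{KLLS}. Off-diagonal fields were eliminated at distinct eigenvalues in~\cite{EveryN,KvLM}, and~\cite{KvLM} shows in this way that a power of the discriminant annihilates each non-Coulomb class.

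Section~\ref{sec:setup} fixes conventions and Section~\ref{sec:result} states the results. Section~\ref{sec:construction} constructs the operators, and Section~\ref{sec:N3} illustrates them at $N=3$. Section~\ref{sec:det} proves fortuity and Section~\ref{sec:opt} proves optimality. We conclude in Section~\ref{sec:disc}. Appendix~\ref{app} contains the longer derivations.

\section{Setup and overview}\label{sec:setup}

\subsection{The BMN complex and fortuity}

The letters are traceless $N\times N$ matrices: bosons $\phi^m,f$ and fermions $\psi_m$, with $m$ taken mod 3. As in~\cite{EveryN},
\begin{equation}
Q\phi^m=0,\qquad Q\psi_m=[\phi^{m+1},\phi^{m+2}],\qquad Qf=\textstyle\sum_m[\phi^m,\psi_m].
\end{equation}
Let $\cF$ be the algebra of all polynomials in the matrix entries. The Jacobi identity gives $Q^2=0$ on $\cF$. The BMN complex is $\cC_N=\cF^G$, where $G=SL_N(\C)$.

The charge $q_m$ counts the letters $\phi^m$, $f$ and $\psi_n$ with $n\neq m$. The fermion number is $k=n_\psi+2n_f=J_1+J_2$, and the $R$-charges are $R_m=q_m-k/2$. We also use
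\begin{equation}
j=2(q_1+q_2+q_3),\qquad L=\tfrac12j-k,\qquad d=q_2+q_3-k .
\end{equation}
Here $L$ is the number of letters and $d$ is the number of letters $\phi^2,\phi^3,\psi_1$. The supercharge preserves $q$ and raises $d$ by one. Superscripts on complexes and cohomology groups refer to $d$.

\emph{Gravitons} are the classes that come from the cohomology of the stable trace algebra. They are generated by the traces $\tr\phi^{(m_1}\cdots\phi^{m_p)}$ and their descendants under supercharges that act linearly on the letters~\cite{ChangYin,ChangLin24}. All other classes are fortuitous, and the fortuitous cohomology is the quotient by the gravitons. A class is \emph{non-Coulomb} if it vanishes when all letters are diagonal.

Charge conjugation $\sC$ replaces each letter by minus its transpose and commutes with $Q$. The generators above, and therefore all gravitons with $L$ letters, have $\sC=(-1)^L$~\cite{KLLS}. This includes the non-Coulomb gravitons.

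\subsection{The $SU(2)$ input and the definition of hair}\label{sec:input}

We use one computational result. At $j=24$ and $k=5$, the $SU(2)$ BMN cohomology modulo gravitons is one-dimensional, and is spanned by the $SU(3)_R$ singlet $O_{24}$~\cite{ChangLin22,ChoiShape}. For $SU(2)$ the map $\sC$ is a gauge transformation, so no graviton has seven letters. Hence $[O_{24}]$ spans the whole cohomology at these charges.

Now take all letters in the subalgebra $\fl$ of block-diagonal matrices with one $2\times2$ block and spectator entries labelled by $c=3,\dots,N$. The traceless parts of the blocks are $SU(2)$ letters. The remaining components are \emph{abelian letters}, and $Q$ annihilates them. Restriction is therefore a chain map
\begin{equation}\label{eq:rho}
\cC_N\longrightarrow\cC_2\otimes\C[\text{abelian letters}].
\end{equation}
Let $x_0^m$ be half the trace of the block of $\phi^m$, and let $\lambda_c^m$ be its spectator entries. The separations $s_c^m=x_0^m-\lambda_c^m$ are free coordinates for the abelian scalars.

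Given a closed operator $O$, apply \eqref{eq:rho}, set the abelian $\psi_m$ and $f$ to zero, and keep the part whose $SU(2)$ factor has $j=24$ and $k=5$. In cohomology the result is
\[
\hair(O)\cdot[O_{24}],
\]
where $\hair(O)$ is a polynomial in the $s_c^m$, symmetric in the spectators. The map $\hair$ is $SU(3)_R$-equivariant and vanishes on exact operators. Hair of degree $n$ requires $k=5$, $j=24+2n$ and $L=7+n$.

We drop the index $m$ when $m=1$, and write
\begin{equation}
r=\prod_cs_c,\qquad \Lambda=\C[s_3,\dots,s_N]^{S_{N-2}} .
\end{equation}
The operators of~\cite{EveryN} have hair $r^{2K}$ with $K\geq13$.

Let $R$ be the ring of polynomials in the entries of $\phi^1$. Put $A=R^G$ and $\chi(x)=\det(x-\phi^1)$. A characteristic polynomial with a marked double root $x_0$ has the form $(x-x_0)^2\prod_c(x-\lambda_c)$, with $x_0=\frac1N\sum_cs_c$. Thus
\begin{equation}\label{eq:Lambda}
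\Lambda=A[x]/(\chi,\chi'),
\end{equation}
and $\Lambda$ is spanned over $A$ by $1,x_0,\dots,x_0^{N-2}$.

\subsection{Physical picture: enhanced symmetry}\label{sec:picture}

Consider the locus
\[
\widetilde\cZ=\{(x,\phi^1):\ \operatorname{rank}(x-\phi^1)\le N-2\}.
\]
The entries of $x-\phi^1$ are independent variables. So $\widetilde\cZ$ is irreducible of codimension four, and its ideal is generated by the entries of the adjugate matrix $\adj(x-\phi^1)$~\cite{HE}. Its projection $\cZ$ is the set of $\phi^1$ with an eigenspace of dimension at least two. It is irreducible of codimension three, and on it a nonabelian gauge symmetry is unbroken. Let $U$ be the complement of $\cZ$. Standard properties of local cohomology~\cite{Hartshorne} give
\begin{equation}\label{eq:depth}
H^0(U,\cO)=R,\qquad H^1(U,\cO)=0,\qquad E:=H^2(U,\cO)=H^3_\cZ(R).
\end{equation}
The elements of $E$ may be thought of as holomorphic delta functions on $\cZ$ and their derivatives.

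The following picture guides the proofs. A graviton multiplied by a delta function defines a class on $U$. This class extends to a polynomial operator when the graviton annihilates the delta function. The basic delta function carries a factor $r^{-2}$, and the smallest suitable graviton carries $r^5$. Their product is the hair $r^3$.

\section{Main result}\label{sec:result}

\begin{theorem}\label{thm:main}
Let $N\geq3$.
\begin{enumerate}
\item[(i)] For every nonzero homogeneous $h\in\Lambda$ there is a gauge-invariant, $Q$-closed polynomial $O_N[h]$ with hair $r^3h$. It is fortuitous, and its charges are
\[
(R_1,R_2,R_3)=\big(\tfrac32+n,\tfrac32,\tfrac32\big),\qquad k=5,\qquad j=24+2n,\qquad n=3(N-2)+\deg h .
\]
For each $n\geq3(N-2)$, the multiplicity of $[n,0]$ in the fortuitous cohomology at $j=24+2n$ is at least the number of partitions of $n-3(N-2)$ into at most $N-2$ parts. In particular, there is a fortuitous $[3N-6,0]$ multiplet at $j=6N+12$.
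\item[(ii)] The hair of every closed operator lies in the ideal $(s_c^1,s_c^2,s_c^3)^3$ for each spectator $c$. Hence nonzero hair requires $j\geq6N+12$, and the possible hairs that involve only $\phi^1$ are exactly the elements of $r^3\Lambda$.
\end{enumerate}
\end{theorem}

Part (ii) rests on a classification. Section~\ref{sec:construction} constructs a superpartner $\Omega_N[h]$ of $O_N[h]$, with $q=(3N-1+\deg h,4,4)$ and $d=2$.

\begin{theorem}\label{thm:class}
Let $N\geq3$. Among the sectors with $q_2,q_3\le4$, $d\le2$ and arbitrary $q_1$, non-Coulomb cohomology occurs only for $q_2=q_3=4$ and $d=2$. The map $h\mapsto[\Omega_N[h]]$ is an isomorphism from $\Lambda$ onto this cohomology.
\end{theorem}

\subsection*{Physical implications}

In the interpretation of~\cite{BraneFused,KLLS}, each spectator colour is a dual giant graviton that wraps the core and must exceed a critical size. Theorem~\ref{thm:main} says that this size is three units of charge, however many branes are present. Beyond it the branes can be excited freely, like $N-2$ identical bosons in an oscillator. The lowest state has classical energy $3N+\frac72$.

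\section{Construction}\label{sec:construction}

\subsection{A seed made of determinants}\label{sec:seed}

Introduce odd parameters $\theta,\vartheta$ that anticommute with $Q$ and with the fermions. Two components of the Chang--Yin superfield~\cite{ChangYin} are
\begin{equation}
\cX=\phi^1+\theta\psi_3+\vartheta\psi_2+\theta\vartheta f,\qquad
\mathcal A=\theta\phi^2-\vartheta\phi^3-\theta\vartheta\psi_1 .
\end{equation}
They obey $Q\cX=[\mathcal A,\cX]$. Therefore all coefficients in
\begin{equation}
\det(x-\cX)=\chi(x)+\theta\,\eta(x)+\vartheta\,\zeta(x)+\theta\vartheta\,W(x)
\end{equation}
are closed and gauge invariant. Since $\tr\cX=0$, the polynomials $\eta,\zeta,W$ have degree at most $N-2$. Let $B$ be the algebra generated by the coefficients of $\chi,\eta,\zeta,W$. We call $F\in B[x]$ a \emph{seed} if it vanishes on $\widetilde\cZ$ for all values of the other letters. Our seed is
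\begin{equation}\label{eq:P}
P(x)=\chi''(x)\,W(x)^4+4\,W(x)^3\,\eta'(x)\,\zeta'(x).
\end{equation}

First evaluate it on block-diagonal letters. Write the $2\times2$ block of $\cX$ as $\cX_0+\vec\cX\cdot\vec\sigma$, with
\[
\cX_0=x_0+\theta y_0+\vartheta z_0+\theta\vartheta f_0,\qquad
\vec\cX=\vec X+\theta\vec y+\vartheta\vec z+\theta\vartheta\vec f ,
\]
and define
\begin{equation}
u=\vec X\cdot\vec X,\qquad a=\vec X\cdot\vec y,\qquad b=\vec X\cdot\vec z,\qquad w=\vec X\cdot\vec f-\vec y\cdot\vec z .
\end{equation}
The block contributes the factor $(x-\cX_0)^2-u-2\theta a-2\vartheta b-2\theta\vartheta w$ to the determinant. The spectator factor equals $r$ at $x=x_0$, $\theta=\vartheta=0$. At $x=x_0$ we therefore have
\begin{align}
\eta&\equiv-2ra,\qquad \zeta\equiv-2rb,\qquad \chi''\equiv2r &&\bmod u,\label{eq:etablock}\\
W&\equiv-2r(w+y_0z_0),\qquad \eta'\equiv-2ry_0,\qquad \zeta'\equiv-2rz_0 &&\bmod (u,a,b).
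\end{align}
The two terms of \eqref{eq:P} become $32r^5(w^4+4w^3y_0z_0)$ and $-128r^5w^3y_0z_0$. Hence
\begin{equation}\label{eq:Pblock}
P(x_0)\equiv32\,r^5w^4\quad\bmod(u,a,b).
\end{equation}
At $\vec X=0$ this is $32r^5(\vec y\cdot\vec z)^4$, which vanishes because $\vec y$ has only three Grassmann components.

Now let the letters be unrestricted. At a generic point of $\widetilde\cZ$, the matrix $\phi^1$ is conjugate to $x\mathbf 1_2\oplus\operatorname{diag}(\lambda_c)$, with $x$ and the $\lambda_c$ distinct. Conjugating $\cX$ by a matrix $1+O(\theta,\vartheta)$ removes its off-block entries, order by order in $\theta$ and $\vartheta$, since the relevant eigenvalue differences are nonzero. This does not change the determinant, so $P=0$ at that point. As $\widetilde\cZ$ is irreducible, $P$ is a seed. So is $hP$ for any $h\in A[x]$.

\subsection{Descent}\label{sec:descent}

Consider the sequence of free $R$-modules
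\begin{equation}\label{eq:K}
0\to R[x]/\chi\xrightarrow{\ p\,\mapsto\,p(\phi^1)\ }\operatorname{Mat}_N(R)\xrightarrow{\ \ad\phi^1\ }\operatorname{Mat}_N(R)\xrightarrow{\ \pi\ }R[x]/\chi ,
\end{equation}
where $\pi(\Gamma)=\tr\big(\adj(x-\phi^1)\,\Gamma\big)$. For $\phi^1\in U$, both the powers $1,\phi^1,\dots,(\phi^1)^{N-1}$ and the coefficients of $\adj(x-\phi^1)$ are bases of the centraliser. So on $U$ this is an exact sequence of vector bundles, and $\pi$ is onto. By \eqref{eq:depth}, the sequence of global sections \eqref{eq:K} is exact as written. These are classical results of Kostant and Dixmier~\cite{Kostant,Dixmier}. Exactness survives tensoring with the free $R$-module $\cF$.

Let $F$ be a seed. It lies in the ideal generated by the entries of the adjugate, so $F=\sum_ix^i\tr(\adj(x-\phi^1)\Gamma_i)$ for some $\Gamma_i\in\operatorname{Mat}_N(\cF^0)$. Modulo $\chi$, multiplying the adjugate by $x$ is the same as multiplying it by $\phi^1$. Hence $\Gamma=\sum_i(\phi^1)^i\Gamma_i$ solves the first of the equations
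\begin{equation}\label{eq:descent}
\pi(\Gamma)=F \bmod\chi,\qquad Q\Gamma=[\phi^1,\Sigma],\qquad Q\Sigma=\sum_{i=0}^{N-1}\Omega_i\,(\phi^1)^i .
\end{equation}
The second equation has a polynomial solution $\Sigma$ because $\pi(Q\Gamma)=QF=0$. The third has a unique solution because $[\phi^1,Q\Sigma]=Q^2\Gamma=0$. Averaging over $SU(N)$ makes $\Gamma$ and $\Sigma$ covariant, and then the $\Omega_i$ are gauge invariant. They are closed, since $Q^2\Sigma=0$ and the first map of \eqref{eq:K} is injective. We set
\begin{equation}
\Omega(F)=\Omega_{N-1},\qquad \Omega_N[h]=\Omega(hP),
\end{equation}
where $h\in\Lambda$ is represented by an element of $A[x]$ through \eqref{eq:Lambda}. Section~\ref{sec:eval} shows that the class of $\Omega(F)$ does not depend on the solutions chosen.

Give $x$ the charges of $\phi^1$ and take homogeneous solutions. The three steps lower $q_1$ by $N-1$, $1$ and $N-1$. Since $P$ has $q=(5N-2,4,4)$, the operator $\Omega_N[h]$ has $q=(3N-1+\deg h,4,4)$, $d=2$ and $k=6$.

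\subsection{The operator $O_N[h]$}

Define odd derivations by
\begin{equation}
\begin{aligned}
\sD\phi^2&=\psi_3,&\sD\phi^3&=-\psi_2,&\sD\psi_1&=f,\\
\sS\psi_3&=\phi^2,&\sS\psi_2&=-\phi^3,&\sS f&=2\psi_1,
\end{aligned}
\end{equation}
with all other letters sent to zero. They are a conjugate pair of the supercharges that preserve the BMN sector. On $\cC_N$ they satisfy (Appendix~\ref{app})
\begin{equation}\label{eq:susy}
\{Q,\sD\}=\{Q,\sS\}=0,\qquad\{\sD,\sS\}=q_2+q_3 .
\end{equation}
Both commute with restriction to block-diagonal or diagonal letters. The operator $\sS$ lowers $q_1$ and $k$ by one, and $\sD$ raises them. Up to a nonzero constant, we define
\begin{equation}
O_N[h]=\sS\,\Omega_N[h].
\end{equation}
This is a closed, gauge-invariant polynomial with the charges stated in Theorem~\ref{thm:main}.

\section{An example: $N=3$}\label{sec:N3}

Here $\det(x-\cX)=x^3-\frac12x\tr\cX^2-\frac13\tr\cX^3$. In terms of the gravitons
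\[
w_2=\tr(\phi^1f-\psi_3\psi_2),\qquad
w_3=\tr\big((\phi^1)^2f-\phi^1(\psi_3\psi_2-\psi_2\psi_3)\big),
\]
the seed is
\begin{equation}
P=6x\,(xw_2+w_3)^4-4\,(xw_2+w_3)^3\,\tr(\phi^1\psi_3)\,\tr(\phi^1\psi_2).
\end{equation}
There is a single separation $s=3x_0$, and $\Lambda=\C[s]$. The seeds $x^iP$ give operators at $j=30+2i$, which are the charges of the brane-fused tower of~\cite{BraneFused}.

The tempting candidate $W^4$ would lead to quadratic hair. It is not a seed, because at $\vec X=0$ it leaves a term proportional to $(\vec y\cdot\vec z)^3y_0z_0$. Cancelling this term costs the factor $\chi''$, which is the third unit of hair.

\section{Detector and proof of fortuity}\label{sec:det}

\subsection{Cohomology away from the enhanced-symmetry locus}

For fixed $q_2,q_3$, the complex $\cF$ is a finite complex of finitely generated free $R$-modules. Let $\cH^d$ be its cohomology sheaves on $U$. The next lemma, proved in Appendix~\ref{app}, says that the theory looks abelian there. Contour integrals include the factor $1/2\pi i$ and, unless stated otherwise, enclose all roots of $\chi$.

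\begin{lemma}\label{lem:sheaf}
$\cH$ is a free supercommutative $\cO_U$-algebra on the following invariant sections, with $0\le i\le N-2$:
\begin{itemize}
\item in degree $0$, the coefficients of $x^i$ in $\eta,\zeta,W$;
\item in degree $1$, sections $Y_i,Z_i,\Xi_i$ with $q_1=i+1-N$ and $(q_2,q_3)=(1,0),(0,1),(1,1)$.
\end{itemize}
The part of $\Xi_i$ linear in $\psi_1$ takes the value $\oint x^ip(x)\,dx/\chi(x)$ on $\psi_1=p(\phi^1)$. The same holds for $Y_i$ with $\phi^2$ and for $Z_i$ with $\phi^3$. An invariant section of $\cH$ vanishes if and only if it vanishes on diagonal letters.
\end{lemma}

Thus $B=A\otimes V$, where $V$ is the free algebra on the generators of degree $0$. Put $M=E^G$. Multiplication defines a map
\[
\mu:M\otimes V\to E\otimes_R\cF^0 .
\]

\begin{lemma}\label{lem:tau}
There are no nonzero non-Coulomb classes with $d\le1$. There is a $B$-linear map $\partial:H^0(U,\cH^1)^G\to M\otimes V$ with kernel $H^1(\cC_N)$, and a natural isomorphism
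\begin{equation}
\tau:\ \ker\mu/\im\partial\ \xrightarrow{\ \sim\ }\ \{\text{non-Coulomb classes in }H^2(\cC_N)\}.
\end{equation}
\end{lemma}

\begin{proof}
Compute the hypercohomology $\mathbb H$ of $\cF$ on $U$ by its two spectral sequences. The first starts from $H^i(U,\cO)\otimes_R\cF^d$. By \eqref{eq:depth} it gives
\[
H^d(\cF)=\mathbb H^d\quad(d\le1),\qquad H^2(\cF)=\ker\big(\mathbb H^2\to E\otimes_R\cF^0\big).
\]
The second starts from $H^i(U,\cH^d)$, which vanishes for $i=1$ by Lemma~\ref{lem:sheaf}. It gives $\mathbb H^0=H^0(U,\cH^0)$ and the exact sequence
\[
0\to\mathbb H^1\to H^0(U,\cH^1)\xrightarrow{\ \partial\ }E\otimes V\to\mathbb H^2\to H^0(U,\cH^2).
\]
The composite $E\otimes V\to\mathbb H^2\to E\otimes_R\cF^0$ is induced by $\cH^0\subset\cF^0$, so it is multiplication. Now take $G$-invariants, which is an exact operation. By Lemma~\ref{lem:sheaf}, a class of degree $d$ is non-Coulomb exactly when its image in $H^0(U,\cH^d)$ is zero. The claims follow.
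\end{proof}

\subsection{The core}

For $N=2$ we have $U=\{\vec X\neq0\}$, and $E$ is spanned by the derivatives of $\delta(\vec X)$. The invariants $\delta_n=(\nabla^2)^n\delta(\vec X)$ form a basis of $M$. They have $q_1=-3-2n$ and obey $u\delta_n=2n(2n+1)\delta_{n-1}$. The algebra $V$ is generated by $a,b,w$. Appendix~\ref{app} proves the following.

\begin{lemma}\label{lem:core}
For $N=2$, the elements $\partial Y_0,\partial Z_0,\partial\Xi_0$ are nonzero multiples of
\[
\delta_0a,\qquad\delta_0b,\qquad\omega_*=\delta_1ab+2\delta_0w .
\]
In the sectors with $q_2,q_3\le4$, we have $\ker\mu=\im\partial\oplus\C\,\delta_0w^4$.
\end{lemma}

So these sectors contain a single non-Coulomb class with $d\le2$, namely $\Omega_*=\tau(\delta_0w^4)$. It has $q=(5,4,4)$ and $k=6$, and $u\Omega_*=0$. The class $\sD\Omega_*$ is non-Coulomb with $d=1$, so it is zero. By \eqref{eq:susy}, $\sD\sS\Omega_*=8\Omega_*$. Thus $\sS\Omega_*$ is a nonzero class at $j=24$, $k=5$. By Section~\ref{sec:input}, there is a constant $\gamma\neq0$ with
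\begin{equation}\label{eq:core}
\sS\Omega_*=\gamma\,[O_{24}],\qquad\sD[O_{24}]=8\gamma^{-1}\Omega_* .
\end{equation}

\subsection{Exact evaluation of the detector}\label{sec:eval}

Let $\fl^\circ\subset\fl$ be the set of $\phi^1$ whose spectator eigenvalues differ from one another and from those of the block. It meets $\cZ$ along $\vec X=0$. Consider the complex of block-diagonal letters with $\phi^1\in\fl^\circ$. It is obtained from the $N=2$ complex by adjoining the abelian letters and inverting
\begin{equation}\label{eq:invert}
\prod_c(s_c^2-u)\prod_{c<c'}(s_c-s_{c'}) .
\end{equation}
Lemmas~\ref{lem:sheaf}--\ref{lem:core} carry over to it by this extension of coefficients. We write $A_\fl,B_\fl$ for the corresponding algebras and $\omega|$ for the restriction of $\omega\in M\otimes V$. Restriction commutes with $\partial$, $\mu$ and $\tau$, because the spectral sequences are natural. Since $\ad\phi^1$ is invertible on off-block entries, the generators of $V$ remain free generators: $B_\fl=A_\fl\otimes V$.

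The exact sequence \eqref{eq:K} on $U$ splits into two short exact sequences. Tensor them with $\cH^0$, apply the two connecting maps to $F\in B[x]$, and take the coefficient of $x^{N-1}$. Call the result $\delta(F)\in M\otimes V$.

\begin{lemma}\label{lem:delta}
There is a constant $\kappa\neq0$ such that $\delta(F)|=\kappa\,r^{-2}F(x_0)\,\delta_0$. If $F$ is a seed, then $\mu(\delta(F))=0$ and $[\Omega(F)]=\pm\tau(\delta(F))$.
\end{lemma}

\begin{proof}
Over $\fl^\circ$ write $\chi=\chi_2\,r(x)$, with $\chi_2=(x-x_0)^2-u$ and $r(x)=\prod_c(x-\lambda_c)$. The sequence \eqref{eq:K} is the direct sum of contractible complexes and the analogous sequence for the block, except that the last map of the block is multiplied by the unit $r(x)$. Inverting this unit gives one factor $r^{-1}$.

For the block, $\adj(x-\phi^1)=(x-x_0)+\vec X\cdot\vec\sigma$. Up to contractible summands and constants, its sequence is the Koszul complex
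\[
0\to\cO\xrightarrow{\ \vec X\ }\cO^3\xrightarrow{\ \vec X\times\ }\cO^3\xrightarrow{\ \vec X\cdot\ }\cO\to0 ,
\]
whose left end is spanned by $x-x_0$ and whose right end by $1$. Its double connecting map sends $1$ to a nonzero multiple of $\delta_0$. The coefficient of $x^{N-1}$ in $p\in R[x]/\chi$ is $\oint p\,dx/\chi$, and around the roots of $\chi_2$
\begin{equation}\label{eq:contour}
\oint\frac{x^i(x-x_0)\,dx}{\chi_2(x)\,r(x)}\equiv\frac{x_0^i}{r}\quad\bmod u .
\end{equation}
The case $i=0$ gives the second factor $r^{-1}$. Since $u\delta_0=0$, this proves the formula.

If $F$ is a seed, the equations \eqref{eq:descent} compute the same two connecting maps after tensoring with $\cF$ in place of $\cH^0$. By naturality for the inclusion $\cH^0\to\cF$, the elements $\Omega(F)$ and $\delta(F)$ have the same image in $\mathbb H^2$, up to sign. That image lies in $H^2(\cF)$, and the last assertion follows from the proof of Lemma~\ref{lem:tau}.
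\end{proof}

Combining this with \eqref{eq:Pblock} gives $\delta(hP)|=32\kappa\,r^3h\,\delta_0w^4$ modulo multiples of $\delta_0a$ and $\delta_0b$, which lie in $\im\partial$. On the other hand, $\Omega_N[h]$ is non-Coulomb. By Lemmas~\ref{lem:tau} and~\ref{lem:core}, its image under \eqref{eq:rho} is $g(s)\,\Omega_*$ for some polynomial $g$. Inverting \eqref{eq:invert} does not kill such a class, because $u\Omega_*=0$. Hence, in polynomial cohomology,
\begin{equation}\label{eq:detector}
[\Omega_N[h]]\longmapsto\pm32\kappa\,r^3h\;\Omega_* .
\end{equation}

\subsection{Establishing fortuity}

Apply $\sS$ to \eqref{eq:detector} and use \eqref{eq:core}. After a constant rescaling, $\hair(O_N[h])=r^3h$.

It remains to check that gravitons have no hair. On block-diagonal letters, $\sC$ acts as an $SU(2)$ gauge transformation together with a sign change of the abelian letters. Therefore
\begin{equation}\label{eq:Chair}
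\hair(\sC O)(s)=\hair(O)(-s).
\end{equation}
Hair of degree $n$ has parity $(-1)^n$, while a graviton with $7+n$ letters has parity $(-1)^{7+n}$. So the hair of a graviton is zero, and $O_N[h]$ is neither exact nor a graviton.

The map $\hair$ thus descends to the fortuitous cohomology. Each $r^3h$ of degree $n$ is a highest-weight vector of $[n,0]$. Counting symmetric polynomials $h$ and using complete reducibility gives the multiplicity bound. This proves Theorem~\ref{thm:main}(i).

\section{Optimality of the hair}\label{sec:opt}

\subsection{A bound on poles}

On the block, every element of $M\otimes V$ has the form $\delta_n\beta$ with $\beta\in B_\fl$. We call the least such $n$ its \emph{order}, and $\beta\bmod u$ its \emph{leading coefficient}. The leading coefficient lies in $\mathcal K\otimes V$, where $\mathcal K$ is $\C[s_3,\dots,s_N]$ with all $s_c$ and $s_c-s_{c'}$ inverted. Only restricted poles can come from elements defined on all of $U$.

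\begin{lemma}\label{lem:poles}
Let $N\geq3$. The restriction $\omega\mapsto\omega|$ is injective on $M\otimes V$. If $\omega|$ has order $n$, its leading coefficient lies in $r^{-n-2}\Lambda\otimes V$.
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{Proof of Theorem~\ref{thm:class}}

Lemma~\ref{lem:tau} disposes of $d\le1$, and \eqref{eq:detector} gives injectivity. Let $\omega\in\ker\mu$ have definite charges with $q_2,q_3\le4$. We reduce it modulo $\im\partial$.

As free generators of $\Lambda\otimes V$ over $\Lambda$, and of $\mathcal K\otimes V$ over $\mathcal K$, take the derivatives of $\eta,\zeta,W$ at $x_0$ of orders $0,\dots,N-2$. They are related to the coefficients by an invertible triangular transformation. In this subsection $\eta,\zeta,W,\eta',\zeta'$ and $P$ denote values at $x_0$.

\paragraph{The image of $\partial$.}
On the block, $\Xi_i$ is a $B_\fl$-linear combination of the $SU(2)$ sections $Y_0,Z_0,\Xi_0$ and of abelian letters. The latter are polynomial cocycles, so $\partial$ annihilates them. By Lemma~\ref{lem:sheaf} and \eqref{eq:contour}, the coefficient of $\Xi_0$ is $x_0^i/r$ modulo $u$. The same reasoning applies to $Y_i$ and $Z_i$. Lemma~\ref{lem:core} and \eqref{eq:etablock} then give, up to nonzero constants,
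\begin{equation}\label{eq:trivial}
\partial\Xi_i|=x_0^i\,r^{-3}\eta\zeta\,\delta_1+(\text{order }0),\qquad
\partial Y_i|=x_0^i\,r^{-2}\eta\,\delta_0,\qquad
\partial Z_i|=x_0^i\,r^{-2}\zeta\,\delta_0 .
\end{equation}
Recall that the $x_0^i$ span $\Lambda\otimes V$ over $B$.

\paragraph{Reduction to order zero.}
By Lemma~\ref{lem:core}, $\omega|$ is a $B_\fl$-linear combination of $\delta_0a$, $\delta_0b$, $\omega_*$ and $\delta_0w^4$. So its order is at most one, and the coefficient of $\delta_1$ is divisible by $ab$, or equivalently by $\eta\zeta$. By Lemma~\ref{lem:poles} this coefficient lies in $r^{-3}\eta\zeta\,\Lambda\otimes V$. We remove it by subtracting a combination of the $\partial\Xi_i$.

Lemma~\ref{lem:poles} now gives $\omega|=r^{-2}F\delta_0$ with $F\in\Lambda\otimes V$. Subtracting combinations of the $\partial Y_i$ and $\partial Z_i$, we may assume that no monomial of $F$ contains the generators $\eta$ or $\zeta$.

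\paragraph{The remaining term.}
The condition $\mu(\omega)=0$ says that $F$ vanishes at $\vec X=0$. The powers $(\vec y\cdot\vec z)^\ell$ with $\ell\le3$ are linearly independent, so $F$ lies in the ideal $(a,b,w^4)$ of $\mathcal K\otimes V$. By \eqref{eq:etablock} and \eqref{eq:Pblock}, this ideal is $(\eta,\zeta,P)$.

The seed $P$ already has $q_2=q_3=4$, and neither $F$ nor $P$ involves $\eta$ or $\zeta$. Hence $F=0$ unless $q_2=q_3=4$, and in that case
\[
F=h\,(2rW^4+4W^3\eta'\zeta'),\qquad h\in\mathcal K .
\]
Since $N\geq3$, both $\eta'$ and $\zeta'$ are free generators. The coefficient of $W^3\eta'\zeta'$ in $F$ lies in $\Lambda$, so $h\in\Lambda$. By Lemma~\ref{lem:delta} and the injectivity in Lemma~\ref{lem:poles}, $\omega=\kappa^{-1}\delta(hP)$. Thus $\tau(\omega)$ is a multiple of $[\Omega_N[h]]$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

First let $N=3$, and suppose that nonzero hair of degree $n$ occurs. The polynomials of degree $n$ in $s^1,s^2,s^3$ form an irreducible representation of $SU(3)_R$. So some closed $O$ with $q=(4+n,4,4)$ and $k=5$ has hair $(s^1)^n$.

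By \eqref{eq:Chair}, projecting $O$ onto $\sC=(-1)^n$ does not change its hair. On diagonal letters $\sC$ acts as $(-1)^L=(-1)^{7+n}$, so the projected operator vanishes there. Then $\sD O$ is non-Coulomb, with $q=(5+n,4,4)$ and $d=2$.

Restrict $\sD O$ to the block and set all abelian letters except $s^1$ to zero, an operation that commutes with $\sD$. The coefficient of $(s^1)^n$ is $\sD[O_{24}]$, which is nonzero by \eqref{eq:core}. So $\sD O$ is not exact. Theorem~\ref{thm:class} now requires $5+n\geq8$, that is, $n\geq3$.

For general $N$, fix a spectator $c$ and restrict in two stages. First keep a $3\times3$ block on the colours $1,2,c$. This turns a closed operator into a polynomial in abelian scalars whose coefficients are closed $SU(3)$ operators. Then restrict each coefficient to the $2\times2$ block. Each has hair in $(s_c^1,s_c^2,s_c^3)^3$, and so does the original operator.

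Every monomial of the hair therefore has degree at least three in each spectator. This gives $n\geq3(N-2)$. It also shows that hair involving only $\phi^1$ lies in $r^3\Lambda$, and part (i) realises all of these. \qed

\section{Discussion}\label{sec:disc}

The sequence of charges $24,30,36$ found in~\cite{KLLS} continues at every rank, and it gives the exact threshold for scalar dressings of $O_{24}$. The first new case is a $[9,0]$ multiplet of $SU(5)$ at $j=42$, where the construction of~\cite{EveryN} begins at $j=180$. By \eqref{eq:Chair}, our classes can be chosen with charge-conjugation parity opposite to that of the gravitons, in agreement with the conjecture of~\cite{KLLS}.

Theorem~\ref{thm:class} also gives a precise sense in which these states live where the gauge symmetry is enhanced. As a module over the traces of $\phi^1$, the cohomology in their sector is the coordinate ring of the normalisation of the discriminant locus.

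Three limitations remain. The lower bound concerns operators with nonzero hair, so it does not exclude lighter fortuitous classes with a different core at large $N$. The operators are specified by the finite linear equations \eqref{eq:descent}, and we have not expanded them in traces. Finally, all statements concern the classical supercharge. The $SU(3)$ tower survives the first quantum correction~\cite{KLLS}, and we have not examined this question at higher rank.

\appendix
\section{Technical derivations}\label{app}

\paragraph{The supercharges.}
The anticommutator $\{Q,\sD\}$ acts on every letter as $[\phi^1,\,\cdot\,]$, so it annihilates gauge invariants. The anticommutator $\{Q,\sS\}$ vanishes on every letter. The only cases that involve a cancellation are
\begin{align*}
\{Q,\sD\}\psi_1&=Qf+[\psi_3,\phi^3]-[\phi^2,\psi_2]=[\phi^1,\psi_1],\\
\{Q,\sD\}f&=[\phi^1,f]+\{\psi_3,\psi_2\}-\{\psi_2,\psi_3\}=[\phi^1,f],\\
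\{Q,\sS\}f&=2[\phi^2,\phi^3]-[\phi^2,\phi^3]+[\phi^3,\phi^2]=0 .
\end{align*}
Finally, $\{\sD,\sS\}$ equals $0$ on $\phi^1$, $1$ on $\phi^2,\phi^3,\psi_2,\psi_3$, and $2$ on $\psi_1,f$. These are the values of $q_2+q_3$.

\paragraph{Proof of Lemma~\ref{lem:sheaf}.}
Filter $\cF$ by the number of letters other than $\phi^1$. The filtration is finite for fixed $q_2,q_3$. The leading part $Q_0$ of the differential acts by
\[
\psi_3\mapsto[\phi^1,\phi^2],\qquad\psi_2\mapsto-[\phi^1,\phi^3],\qquad f\mapsto[\phi^1,\psi_1].
\]
On $U$ the map $\ad\phi^1$ has constant rank. So the $Q_0$-cohomology is the free algebra on the linear functions of $\psi_3,\psi_2,f\in\operatorname{coker}\ad\phi^1$ and of $\phi^2,\phi^3,\psi_1\in\ker\ad\phi^1$. These bundles are trivial. Invariant bases are given by the linear parts of the coefficients of $\eta,\zeta,W$, and by the contour integrals in the statement.

Suppose that $\phi^1$ is diagonal with distinct eigenvalues. Restriction to diagonal letters is then a filtered chain map to a complex with zero differential, and it is an isomorphism on $Q_0$-cohomology. The higher differentials therefore vanish at these points and their conjugates. These points are dense, so by induction each higher differential is a map of vector bundles that vanishes identically.

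Hence $\cH^d$ has a finite filtration with trivial graded pieces. Since $H^1(U,\cO)=0$, the generators lift to global sections, which can be chosen invariant and homogeneous. In degree $0$ the coefficients of $\eta,\zeta,W$ are such lifts. The lifts generate $\cH$ freely because their leading parts generate its associated graded algebra freely. The last assertion follows from the isomorphism at diagonal points and from density. \qed

\paragraph{Proof of Lemma~\ref{lem:core}.}
By Fourier transform, identify $E$ with polynomials in a vector $\vec p$, on which $\vec X$ acts as $\nabla_p$. Then $\delta_n=(\vec p^{\,2})^n$. Put $v=\vec y\cdot\vec z$ and $\vec K=\vec p+t\vec f$. Since $e^{t\vec X\cdot\vec f}$ translates $\vec p$,
\begin{equation}\label{eq:gen}
\begin{aligned}
\mu(\delta_ne^{tw})&=e^{-tv}(\vec K^2)^n,\\
\mu(\delta_n\,a\,e^{tw})&=e^{-tv}(\vec y\cdot\nabla)(\vec K^2)^n,\\
\mu(\delta_{n+1}\,ab\,e^{tw})&=e^{-tv}(\vec y\cdot\nabla)(\vec z\cdot\nabla)(\vec K^2)^{n+1}.
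\end{aligned}
\end{equation}
The charges of $a,b,w$ are $(2,1,0)$, $(2,0,1)$, $(2,1,1)$. Each charge sector of $M\otimes V$ is therefore of one of the types listed below.

\begin{enumerate}
\item \emph{The single element $\delta_n$, or $\delta_0abw^\ell$.} The first is not in the kernel and the second is.

\item \emph{The single element $\delta_naw^\ell$, or $\delta_nbw^\ell$, with $\ell\le3$.} For $n=0$ it is in the kernel. For $n\geq1$, the coefficient of $t^\ell$ in the second line of \eqref{eq:gen} contains $v^i\,\vec y\cdot\vec g$, where $i=\min(\ell,2)$. Here $\vec g$ is a nonzero multiple of the coefficient of $t^{\ell-i}$ in $\nabla(\vec K^2)^n$, and $\ell-i\le1$. This term is nonzero. The case of $b$ is the same.

\item \emph{The pair $\delta_nw^\ell$, $\delta_{n+1}abw^{\ell-1}$, with $n\geq1$ and $1\le\ell\le4$.} If $\ell\le2n$, the first image contains a nonzero term without fermions. The second has no such term, and has a nonzero term with two fermions. So the images are independent. In the remaining cases $n=1$ and $\ell=3,4$. The terms quadratic in $\vec f$ are then nonzero multiples of
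\[
v^{\ell-2}\vec f^{\,2}\qquad\text{and}\qquad v^{\ell-3}\big(v\vec f^{\,2}+2(\vec y\cdot\vec f)(\vec z\cdot\vec f)\big).
\]
Only the second contains $f_1f_2$, with coefficient $2v^{\ell-3}(y_1z_2+y_2z_1)\neq0$. Again the images are independent.

\item \emph{The pair $\delta_0w^\ell$, $\delta_1abw^{\ell-1}$, with $1\le\ell\le4$.} The images are $(-v)^\ell$ and $-2(-v)^\ell$. For $\ell\le3$ the kernel is spanned by $\omega_*w^{\ell-1}$. For $\ell=4$ it is spanned by $\omega_*w^3$ and $\delta_0w^4$.
\end{enumerate}

Thus, in the given range, $\ker\mu$ is spanned by $\delta_0w^4$ and the $B$-multiples of $\delta_0a$, $\delta_0b$ and $\omega_*$.

The sections $Y_0,Z_0,\Xi_0$ have $q_1=-1$. They are not in $\ker\partial=H^1(\cC_2)$, since polynomials have $q_1\geq0$. Their images lie in $\ker\mu$, which at these three charges is spanned by $\delta_0a$, $\delta_0b$ and $\omega_*$ respectively. This determines $\im\partial$. At $q=(5,4,4)$ it is spanned by $\omega_*w^3$, so it does not contain $\delta_0w^4$. \qed

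\paragraph{Proof of Lemma~\ref{lem:poles}.}
It suffices to treat $m\in M$. Conjugation $G\times\fl^\circ\to\mathfrak{sl}_N$ is a smooth map whose image contains a dense open subset of $\cZ$. Since $m$ is invariant, its pullback is $1\otimes m|$. If $m|=0$, then $m$ is supported on a proper closed subset $\cZ'\subset\cZ$. But $H^0_{\cZ'}(E)=H^3_{\cZ'}(R)=0$, because $\cZ'$ has codimension at least four. This proves injectivity.

For the bound we use a form of the subregular slice~\cite{Slodowy}. Let
\[
p(t)=\nu+(t-x_0)\prod_c(t-\lambda_c),\qquad 2x_0+\sum_c\lambda_c=0 .
\]
Let $C_p$ be the matrix of multiplication by $t$ on $\C[t]/p$ in the basis $e_i=t^{i-1}$. Consider the traceless matrices
\begin{equation}
\phi^1=\begin{pmatrix}x_0&\alpha\,e_{N-1}^T\\ \beta\,e_1&C_p\end{pmatrix},\qquad
\chi(t)=(t-x_0)^2\prod_c(t-\lambda_c)+\nu(t-x_0)-\alpha\beta .
\end{equation}
This family has coordinate ring $\Lambda[\alpha,\beta,\nu]$. If $\beta\neq0$, the first basis vector is cyclic. If $\alpha\neq0$, the first covector is cyclic. If $\alpha=\beta=0$, the matrix lies in $U$ exactly when $\nu\neq0$. So the family meets $\cZ$ along $\alpha=\beta=\nu=0$, and the pullback of $m$ to it lies in
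\begin{equation}\label{eq:slice}
\Lambda[\partial_\alpha,\partial_\beta,\partial_\nu]\,\delta(\alpha,\beta,\nu).
\end{equation}

Near a generic point of this locus, a holomorphic gauge transformation brings the family into $\fl^\circ$. By invariance, the pullback of $m$ is then the pullback of $m|$. The function $u$ is a quarter of the squared difference of the two roots of $\chi$ near $x_0$, so
\[
u=\frac{\alpha\beta}{r}+\frac{\nu^2}{4r^2}+(\text{cubic and higher terms in }\alpha,\beta,\nu).
\]
This quadratic form is nondegenerate, with determinant proportional to $r^{-4}$. Hence $\vec X$ is a system of normal coordinates, with Jacobian proportional to $r^{-2}$. Up to a nonzero constant and terms with fewer derivatives,
\[
\delta_n=r^2\big(r\,\partial_\alpha\partial_\beta+r^2\partial_\nu^2\big)^n\,\delta(\alpha,\beta,\nu).
\]
If $m|$ has order $n$ and leading coefficient $\varrho$, then the coefficient of $(\partial_\alpha\partial_\beta)^n\delta$ is a nonzero constant times $r^{n+2}\varrho$. By \eqref{eq:slice}, it belongs to $\Lambda$. \qed

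\end{document}
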